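\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\A}{{\mathbf A}}
\newcommand{\Lb}{{\mathbf L}}
\newcommand{\Jb}{{\mathbf J}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Pics}{{\mathcal P}ic}
\newcommand{\Bun}{{\rm Bun}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Nm}{{\rm Nm}}
\newcommand{\Div}{{\rm Div}}
\newcommand{\AJ}{{\rm AJ}}
\newcommand{\red}{{\rm red}}
\renewcommand{\div}{{\rm div}}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
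\newtheorem{corol}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\title{Poincar\'e biextension and ideles of a torus\\ over an algebraic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorchinskiy has obtained the Poincar\'e biextension of the Jacobian of a smooth curve from the tame symbols of ideles. We extend this theorem from $\Gm$ to every torus over the function field, with arbitrary ramification. The curve may be singular, the smooth model of the torus is arbitrary, and the result is scheme-theoretic. It gives an adelic formula for the Weil pairing of generalized Prym varieties, also on the $p$-torsion in characteristic $p$. We then find all pairs of smooth models that are dual to each other. Such a pair exists for every torus split by a given Galois cover if and only if the cover is weakly ramified.
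\end{abstract}

\section*{Introduction}

Dualities on an algebraic curve can often be computed by explicit pairings between ideles. A basic example is the following theorem of Gorchinskiy \cite{Gor1}. Let $C$ be a smooth projective curve over a field $k$, with function field $K$. The product $\langle\cdot,\cdot\rangle$ of the norms of the tame symbols defines an action of principal ideles and unit ideles on the trivial biextension of the group of degree zero ideles. The quotient is the Poincar\'e biextension of the Jacobian. Consequently, if $\alpha^m=fu$ and $\beta^m=f'u'$, where $f,f'$ are principal and $u,u'$ are units, then the Weil pairing is
$$
\phi_m([\alpha],[\beta])=\langle\alpha,f'\rangle\langle u,\beta\rangle^{-1}.\eqno{(*)}
$$

Later, Gorchinskiy \cite{Gor2} treated Chow groups of smooth projective varieties. Using the Contou-Carr\`ere symbol \cite{CC}, Campbell and Hayash \cite{CH} studied the duality for line bundles with level structure on a smooth curve, and Osipov \cite{Osi} related the symbol to the Deligne pairing in families of singular curves. These results on curves concern the group $\Gm$. Dualities for non-split tori appear in the theory of Hitchin fibrations. They were proved for generic cameral covers by Donagi and Pantev \cite{DP} over $\mathbb C$, and by Chen and Zhu \cite{CZ} when the characteristic does not divide the order of the Weyl group; see also \cite[Appendix A]{GWZ} and \cite{Gal}. A local version in characteristic zero is given in \cite[\S8]{Loc}. The ramification there is tame.

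Here we consider an arbitrary torus $T$ over $K$ and its dual torus $T'$. The curve may be singular. We construct a perfect pairing between the loop groups of $T$ and $T'$. For any smooth affine model $\Tc$ of $T$, we describe the Cartier dual of the stack $\Bun_\Tc$ of $\Tc$-torsors by ideles of $T'$, and we prove that the Poincar\'e biextension is the quotient biextension defined by the symbols (Theorem \ref{main}). The theorem of \cite{Gor1} is the case $\Tc=\Gm$, on $k$-points. For N\'eron models we obtain the Poincar\'e biextension of generalized Prym varieties, and formula $(*)$ for all $m$ (Corollary \ref{weil}).

One would like to say more: that for a suitable $\Tc$ the symbols identify the dual of $\Bun_\Tc$ with $\Bun_{\Tc'}$ for a smooth model $\Tc'$ of $T'$. This is false in general, and Theorem \ref{dualpairs} determines exactly when it is true. Tameness is not the dividing line. The statement holds for all tori split by a Galois extension $L/K$ if and only if all second ramification groups of $L/K$ are trivial. We do not treat varieties of higher dimension or families of curves over a general base.

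In section \ref{s1} we define the symbol. The key point is the cohomological triviality of two Galois modules, regarded as sheaves; on geometric points this is classical \cite{Ser}. In section \ref{s2} we construct the biextension for $\Gm$, by an argument close to those of \cite{CH} and \cite{Osi}, and descend it to tori. Section \ref{s3} contains the main theorem, and section \ref{s4} deals with N\'eron models.

\section{A symbol on the ideles of a torus}\label{s1}

Let $C$ be a geometrically integral projective curve over a field $k$, and put $K=k(C)$. Let $T$ be a torus over $K$ with cocharacter lattice $X$. The dual torus $T'$ has cocharacter lattice $X'=\Hom(X,\Z)$. Fix a finite Galois extension $L/K$ that splits $T$, with group $G$. Choose a non-empty smooth affine open subset $U\subset C$ whose normalization $Y$ in $L$ is \'etale over $U$, and put $\Sigma=C\setminus U$. Both tori extend to tori over $U$.

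Sheaves are fppf sheaves on $k$-algebras $R$, and ``locally'' means fppf locally on $R$. We put $\widehat A=\underline{\Hom}(A,\Gm)$ and write $N$ for the norm of a $G$-action. For a closed point $x\in C$, put
$$
\Oc_{x,R}=\varprojlim(\Oc_{C,x}/\m_x^n\otimes_kR),\qquad K_{x,R}=\Oc_{x,R}\otimes_{\Oc_{C,x}}K.
$$
Let $\A_R$ be the restricted product of the $K_{x,R}$ with respect to the $\Oc_{x,R}$. Put $K_R=K\otimes_kR$, $F_R=\prod_{x\in\Sigma}K_{x,R}$, and $E_R=F_R\otimes_{\Oc(U)}\Oc(Y)$.

Our assertions are local, so in the proofs we may replace $k$ by a finite extension, allowing $Y$ to become disconnected. Thus we assume that $Y$ has a smooth compactification $\bar Y$ with geometrically connected components, and that the boundary $\partial=\bar Y\setminus Y$ consists of $r$ rational points. Then $E_R=\prod_{i=1}^rR((t_i))$. Put $\m=\prod t_iR[[t_i]]$ and
$$
\Lb(R)=E_R^*,\qquad \Lb^+(R)=\prod R[[t_i]]^*,\qquad \Lb^n(R)=1+\m^n\quad(n\ge1).
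$$

Let $\Jb(R)$ be the group of isomorphism classes of pairs $(\Lc,\tau)$, where $\Lc$ is a line bundle on $Y_R$ and $\tau$ is a generator of $\Lc\otimes E_R$. Such pairs have no automorphisms. Define
$$
\iota\colon\Lb\to\Jb,\quad a\mapsto(\Oc,a);\qquad \AJ\colon Y\to\Jb,\quad y\mapsto(\Oc(y),1).
$$
By Beauville--Laszlo gluing \cite{BL}, $\Jb$ classifies line bundles on $\bar Y$ with a formal trivialization along $\partial$. Hence $\Jb/\Lb^n$ is the generalized Picard scheme with modulus $n\partial$, and $[\Jb/\Lb^+]$ is the Picard stack $\Pics_{\bar Y}$.

Similarly, put $\Lb_T(R)=T(F_R)$, and let $\Jb_T$ classify $T$-torsors on $U_R$ with a section over $F_R$. Galois descent gives
$$
\Lb_T=(X\otimes\Lb)^G,\qquad \Jb_T=(X\otimes\Jb)^G.
$$

Let $\Div(R)$ be the group generated by the effective Cartier divisors on $Y_R$ that are finite and flat over $R$. A \emph{rational function} is an invertible function on the complement of such a divisor. We write $\div f$ for its divisor on $Y_R$, and $f(D)$ for its norm along a divisor $D$ that avoids its zeros and poles.

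The Contou-Carr\`ere symbol $(\cdot,\cdot)_E\colon\Lb\times\Lb\to\Gm$ is the commutator, with the usual sign, in the determinant central extension; see \cite{AKC}, \cite[\S3]{BBE}, \cite[\S3]{Osi}. It is defined over the original field. On field-valued points it is the product of the norms of the tame symbols $(-1)^{\ord\,a\,\ord\,b}(a^{\ord\,b}b^{-\ord\,a})(y)$. We use the following known facts.
\begin{itemize}
\item[(a)] The symbol is bimultiplicative, antisymmetric and $G$-invariant. For fixed $b$, the character $(\cdot,b)_E$ is trivial on $\Lb^n$ for large $n$. For $u\in\Lb^+$, the value $(u,b)_E$ is the norm of $u$ along the divisor of $b$.
\item[(b)] The symbol induces an isomorphism $\Lb\cong\widehat\Lb$, and $\Lb^+$ is its own annihilator \cite{CC}.
\item[(c)] If the zeros and poles in $Y_R$ of a rational function $f$ avoid those of $g$, then $(g,f)_E=f(\div g)\,g(\div f)^{-1}$ \cite[Theorem 3.1]{Osi}.
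\end{itemize}

\begin{lemma}\label{moving}
Let $n\ge1$ and let $D\in\Div(R)$ be effective. Locally, every element of $\Jb(R)$ has the form $(\Oc(B),1)\cdot\iota(u)$ with $B\in\Div(R)$ and $u\in\Lb^n(R)$. Locally, every $a\in\Lb(R)$ is congruent modulo $\Lb^n$ to a rational function whose zeros and poles avoid $D$.
\end{lemma}
\begin{proof}
Let $\Lc$ be the line bundle on $\bar Y_R$ given by the element of $\Jb(R)$, or by $\iota(a)$. Locally, $\Lc|_D$ is trivial and there is an effective divisor $H\subset Y$ that avoids $D$ and has large degree on each component. Then $\Lc(H)$ has a section that generates it along $D$ and induces the given trivialization on $n\partial$. This section is non-zero on each component of each fiber. It gives the required rational section of $\Lc$.
\end{proof}

Since $Y\to U$ is \'etale, there is $\theta\in\Oc(Y)$ with $\sum_{g\in G}g\theta=1$. Choose $c\ge0$ with $\theta\in\m^{-c}$.

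\begin{lemma}\label{approx}
For any $G$-lattice $M$, any $R$ and any $n>2c$, we have $(M\otimes\Lb^n(R))^G\subset N(M\otimes\Lb^{n-c}(R))$.
\end{lemma}
\begin{proof}
We use the equivariant isomorphisms $\Lb^i/\Lb^{2i}\cong\m^i/\m^{2i}$. Let $u$ be invariant, and let $a\in M\otimes\m^n$ represent its class. Then $ga\equiv a$ modulo $\m^{2n}$, so $\sum_g g(\theta a)\equiv a$ modulo $\m^{2n-c}$. Choose $v\in M\otimes\Lb^{n-c}(R)$ with class $\theta a$. Then $u/Nv$ is an invariant element of $M\otimes\Lb^{2n-2c}(R)$. As $2n-2c>n$, we can repeat this step, and the product of the resulting elements $v$ converges.
\end{proof}

\begin{prop}\label{trivial}
Let $A$ be $\Lb$ or $\Jb$, and let $M$ be a $G$-lattice. Then all Tate cohomology sheaves $\hat H^i(G,M\otimes A)$ vanish.
\end{prop}
\begin{proof}
By dimension shifting in $M$, it suffices to show that every invariant element $a\in M\otimes A(R)$ is locally a norm.

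First let $R=\Omega$ be an algebraically closed field. The $G$-modules $E_\Omega^*$ and $\Omega(Y)^*$ are cohomologically trivial, by Hilbert's Theorem 90 and the vanishing of the Brauer groups \cite[Chapters IX, X]{Ser}. The $G$-module $\Div(\Omega)$ is free. Therefore
$$
\Jb(\Omega)=(E_\Omega^*\oplus\Div(\Omega))/\Omega(Y)^*
$$
is cohomologically trivial too. This property is preserved by tensoring with $M$, so $a$ is a norm.

Next let $I\subset R$ be a nilpotent ideal. We claim that if $a$ is a norm modulo $I$, then $a$ is a norm. We may assume that $I^2=0$. The map $A(R)\to A(R/I)$ is surjective. Its kernel is $E_I=\prod I((t_i))$ for $A=\Lb$, and $E_I/(\Oc(Y)\otimes I)$ for $A=\Jb$. In both cases the kernel is an $\Oc(Y)$-module $Q$ with a semilinear action of $G$. An invariant element $q\in M\otimes Q$ equals $N(\theta q)$, and the claim follows.

Now let $R$ be arbitrary. Put $A_0=\Jb$ if $A=\Jb$. If $A=\Lb$, let $A_0\cong\Z^r\times\Lb^+$ be the subsheaf generated by $\Lb^+$ and the $t_i$. Fix $n>2c$ and put $H=M\otimes(A_0/\Lb^n)$. This is a smooth group scheme with a finitely generated group of components $\pi_0$, and $M\otimes A_0(R)\to H(R)$ is surjective. The image $N(H)$ is a union of cosets of $N(H^0)$, parametrized by a quotient of $(\pi_0)_G$. The map $N\colon(\pi_0)_G\to\pi_0$ has finite kernel, so each component of $H$ contains finitely many of these cosets. Thus $N(H)$ is a smooth closed subgroup scheme.

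A unit of $R((t))$ has only finitely many non-zero coefficients before its first invertible one (Zariski locally on $R$), and they are nilpotent. So $a$ lies in $M\otimes A_0$ modulo a finitely generated nilpotent ideal $I$. By the first step, its image in $H$ lies in $N(H)$ at every geometric point. After enlarging $I$, this image lies in $N(H)(R/I)$. Lift it to $N(H)(R)$. Locally the lift is the image of $Nb$ for some $b\in M\otimes A_0(R)$. Modulo $I$, the element $a/Nb$ belongs to $(M\otimes\Lb^n)^G$, so it is a norm by Lemma \ref{approx}. By the second step, $a/Nb$ is a norm.
\end{proof}

In particular, the norm identifies $\Lb_T$ and $\Jb_T$ with the coinvariants $(X\otimes\Lb)_G$ and $(X\otimes\Jb)_G$. Extend $(\cdot,\cdot)_E$ to $(X\otimes\Lb)\times(X'\otimes\Lb)$ using the pairing between $X$ and $X'$.

\begin{corol}\label{symbol}
There is a unique pairing $(\cdot,\cdot)\colon\Lb_T\times\Lb_{T'}\to\Gm$ such that $(Na,\beta)=(a,\beta)_E$ for $a\in X\otimes\Lb$. It induces an isomorphism $\Lb_{T'}\cong\widehat{\Lb_T}$. Interchanging $T$ and $T'$ inverts the pairing.
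\end{corol}
\begin{proof}
By (b), $\widehat{\Lb_T}=(\widehat{X\otimes\Lb})^G=(X'\otimes\Lb)^G=\Lb_{T'}$. The last assertion follows from $(Na,Nb)=(a,Nb)_E=(Na,b)_E$.
\end{proof}

The pairing is a product of local symbols $(\cdot,\cdot)_x$, which do not depend on $U$. Suppose that $x$ is a smooth point at which $L/K$ is \'etale. Then every element of $T(\Oc_{x,R})$ is locally the norm of an integral element. By (b), the sheaves $R\mapsto T(\Oc_{x,R})$ and $R\mapsto T'(\Oc_{x,R})$ are the annihilators of each other. Thus we can put
$$
\langle\alpha,\beta\rangle=\prod_{x\in C}(\alpha_x,\beta_x)_x\in R^*,\qquad\alpha\in T(\A_R),\quad\beta\in T'(\A_R).
$$

\begin{rmk}
The symbol does not depend on $L$. For a larger extension $L_1$, this amounts to the identity $(\Nm_{E_1/E}\,a,b)_E=(a,b)_{E_1}$. By (a) and Lemma \ref{moving}, we may take for $a$ and $b$ rational functions with disjoint zeros and poles. The identity then follows from (c).
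\end{rmk}

\section{Construction of a biextension}\label{s2}

By an extension we mean a commutative extension by $\Gm$, defined over a $k$-algebra $R$. An extension $\Ec$ of $\Jb$ or $\Jb_T$ is \emph{admissible} if $\iota^*\Ec$ splits locally.

For $D\in\Div(R)$, let $\Ec_D$ be the extension of $\Jb$ whose fiber over $(\Lc,\tau)$ consists of the generators of $\Nm_{D/R}(\Lc|_D)$. The element $\Nm_D(1)$ defines a splitting $\sigma_D$ of $\iota^*\Ec_D$. There is a canonical isomorphism $\AJ^*\Ec_D\cong\Oc(D)$ that sends the norm of the section $1$ of $\Oc(y)$ to $1$.

We use the autoduality of the Jacobian in Deligne's form \cite[\S\S1.3, 1.5]{Del}. It says that restriction along $y\mapsto\Oc(y)$ is an equivalence from homomorphisms $\Pics_{\bar Y,R}\to B\Gm$ to line bundles on $\bar Y_R$. For any relative divisor $D$ on $\bar Y_R$, the homomorphism $\Lc\mapsto\Nm_{D/R}(\Lc|_D)$ corresponds to $\Oc(D)$.

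\begin{prop}\label{split}
\hspace{0cm}
\begin{itemize}
\item[(i)] An extension of $\Jb$ is admissible if and only if it splits locally over $\Lb^+$.
\item[(ii)] The functor $\AJ^*$ is an equivalence from admissible extensions to line bundles on $Y_R$ that locally have a generator over $E$. We denote its inverse by $\Lc\mapsto\Ec_\Lc$.
\item[(iii)] There is a unique natural bijection $\tau\mapsto\sigma_\tau$ from generators of $\Lc\otimes E_R$ to splittings of $\iota^*\Ec_\Lc$ such that $\sigma_{b\tau}=(\cdot,b)_E\,\sigma_\tau$, and $\sigma_1=\sigma_D$ when $\Lc=\Oc(D)$. It is multiplicative in $(\Lc,\tau)$ and $G$-equivariant.
\end{itemize}
\end{prop}
\begin{proof}
An extension with a splitting over $\Lb^+$ is a homomorphism $\Pics_{\bar Y,R}\to B\Gm$. By autoduality and Lemma \ref{moving}, it is locally isomorphic to some $\Ec_D$. This proves (i).

The line bundles in (ii) are locally of the form $\Oc(D)$. So it remains to show that $\AJ^*$ maps splittings of $\Ec_D$ bijectively to generators of $\Oc(D)$ on $Y_R$. By (a) and (b), a character of $\Jb$ is trivial on some $\Lb^n$. The sheaf $\Jb$ is generated by $\Lb^n$ and $\AJ(Y)$, by Lemma \ref{moving} and because an effective divisor is locally a sum of sections. This gives injectivity.

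A generator of $\Oc(D)$ has the form $f^{-1}$, where $\div f=D$. The divisor of $f$ on $\bar Y_R$ is $D+D_\infty$, where $D_\infty$ is a relative divisor supported on $\partial$. By autoduality, $f^{-1}$ defines a splitting of $\Lc\mapsto\Nm_{D+D_\infty}(\Lc)$. Over $\Jb$, the factor $\Nm_{D_\infty}(\Lc)$ is split by the norm of the formal trivialization. We get a splitting $s_f$ of $\Ec_D$ with $\AJ^*s_f=f^{-1}$. This proves (ii).

We claim that
\begin{equation}\label{key}
s_f\circ\iota=(\cdot,f)_E^{-1}\,\sigma_D.
\end{equation}
The ratio of the two sides is a character of $\Lb$, so it is trivial on some $\Lb^n$. By Lemma \ref{moving}, it suffices to evaluate at a rational function $g$, over any $R$-algebra, whose zeros and poles avoid those of $f$. Put $B=\div g$. Since $\AJ^*s_f=f^{-1}$, we have $s_f(\Oc(B),1)=f(B)^{-1}\Nm_D(1)$. Multiplication by $g$ identifies $(\Oc(B),1)$ with $\iota(g)$, and takes $\Nm_D(1)$ to $g(D)\sigma_D(g)$. Hence
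$$
s_f(\iota(g))=f(B)^{-1}g(D)\,\sigma_D(g),
$$
and (\ref{key}) follows from (c).

Locally, write $(\Lc,\tau)\cong(\Oc(D),b)$, and put $\sigma_\tau=(\cdot,b)_E\,\sigma_D$. Two such presentations differ by a rational function, so by (\ref{key}) the result does not depend on the presentation. The map $\tau\mapsto\sigma_\tau$ is a morphism of torsors under $\Lb\cong\widehat\Lb$, hence a bijection. The formula also gives uniqueness, multiplicativity and equivariance.
\end{proof}

\begin{prop}\label{torus}
\hspace{0cm}
\begin{itemize}
\item[(i)] An extension $\Ec$ of $\Jb_T$ is admissible if and only if $N^*\Ec$ splits locally over $X\otimes\Lb^+$.
\item[(ii)] There is a multiplicative equivalence $\Lc\mapsto\Ec_\Lc$ from $T'$-torsors on $U_R$ that locally have a section over $F$ to admissible extensions of $\Jb_T$.
\item[(iii)] There is a natural multiplicative bijection $\tau\mapsto\sigma_\tau$ from sections of $\Lc$ over $F_R$ to splittings of $\iota^*\Ec_\Lc$, with $\sigma_{\beta\tau}=(\cdot,\beta)\,\sigma_\tau$.
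\end{itemize}
\end{prop}
\begin{proof}
Let $A$ be $\Lb$ or $\Jb$. By Proposition \ref{trivial}, $H_1(G,X\otimes A)=0$ and $(X\otimes A)_G=(X\otimes A)^G$. So $N^*$ is an equivalence from extensions of $(X\otimes A)^G$ to $G$-equivariant extensions of $X\otimes A$, with inverse given by coinvariants.

Apply Proposition \ref{split} to $X\otimes\Jb$. The equivariant extensions that split locally over $X\otimes\Lb^+$ correspond to the equivariant torsors under $X'\otimes\Gm$ on $Y_R$ that locally have a section over $E$. Such a torsor descends to a $T'$-torsor $\Lc$ on $U_R$. Equivariant splittings over $X\otimes\Lb$ correspond to invariant sections over $E_R$, that is, to sections of $\Lc$ over $F_R$. These exist locally, because the sheaf $H^1(G,X'\otimes\Lb)$ vanishes. All three assertions follow.
\end{proof}

Thus we have a biextension of $(\Jb_T,\Jb_{T'})$. Let us check that it is compatible with shrinking $U$. Let $U_1=U\setminus S$, where $S$ is a finite set, and mark the objects attached to $U_1$ with the index $1$. Gluing along $S$ gives a map $q\colon\Jb_{T,1}\to\Jb_T$. It is the quotient by $V_S(R)=\prod_{x\in S}T(\Oc_{x,R})$. The same holds for $T'$.

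\begin{lemma}\label{shrink}
Let $(\Lc_1,\tau_1)\in\Jb_{T',1}(R)$ have image $(\Lc,\tau)$. The identity $\Lc|_{U_1}=\Lc_1$ induces an isomorphism $q^*\Ec_\Lc\cong\Ec_{\Lc_1}$. Over $\Lb_T\times V_S$, it takes the pull-back of $\sigma_\tau$ to $\sigma_{\tau_1}$.
\end{lemma}
\begin{proof}
The isomorphism is provided by $\AJ^*$. To compare the splittings we may pull back along $N$, so we may assume that $T=\Gm$ and $Y=U$. By multiplicativity, it suffices to treat the elements $(\Oc(D),1)$ with $D\subset U_{1,R}$, and the elements $\iota(b)$ with $b$ supported on $\Sigma$ or on $S$. The first two cases are immediate.

In the last case $(\Lc,\tau)=(\Oc(-B),1)$, where $B$ is the divisor of $b$, and $\Ec_{\Lc_1}$ is trivial. The corresponding splitting of $q^*\Ec_{-B}$ is the norm along $-B$ of the formal trivialization, since this splitting restricts to $1$ under $\AJ$. By (a), its value at $\iota(u)$ is $(u,b)^{-1}\sigma_{-B}(u)$ for $u\in\Lb\times V_S$. So $\sigma_{-B}$ corresponds to $(\cdot,b)=\sigma_{\tau_1}$.
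\end{proof}

\section{Symbols and the Poincar\'e biextension}\label{s3}

A \emph{model} of $T$ is a smooth affine group scheme $\Tc$ over $C$ with generic fiber $T$. Shrink $U$ so that $\Tc|_U=T$. Put $V_x(R)=\Tc(\Oc_{x,R})$, and let $V_x^\perp$ be the sheaf-theoretic annihilator of $V_x$ under $(\cdot,\cdot)_x$. Let $V\subset\Lb_T$ and $V^\perp\subset\Lb_{T'}$ be their products over $x\in\Sigma$. Consider the Picard stacks
$$
\M=[\Jb_T/V],\qquad\M'=[\Jb_{T'}/V^\perp].
$$
They do not change when $U$ shrinks. By gluing, $\M=\Bun_\Tc$. The Cartier dual $\M^\vee=\underline{\Hom}(\M,B\Gm)$ classifies extensions of $\Jb_T$ with a splitting over $V$. The \emph{Poincar\'e biextension} $\Pc$ is the tautological biextension of $(\M,\M^\vee)$ by $\Gm$.

An idele $\alpha\in T(\A_R)$ is integral on a small enough $U$. It then defines the object $[\alpha]=\iota((\alpha_x)_{x\in\Sigma})$ of $\M(R)$. Isomorphisms $[\alpha]\to[\alpha_1]$ correspond to decompositions $\alpha_1=f\alpha u$ with $f\in T(K_R)$ and $u\in\prod_{x\in C}V_x(R)$. In the same way $\beta\in T'(\A_R)$ defines $[\beta]\in\M'(R)$, and isomorphisms correspond to $f'\in T'(K_R)$ and $u'\in\prod_{x\in C}V_x^\perp(R)$.

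\begin{lemma}\label{level}
Put $W=(X\otimes\Lb^+)^G$.
\begin{itemize}
\item[(i)] The sheaf $V$ is a reduced closed subgroup scheme of $W$. It contains $(X\otimes\Lb^n)^G$ for large $n$.
\item[(ii)] For any closed subgroup scheme $H\subset W$, the symbol defines an epimorphism $\Lb_{T'}\to\widehat H$.
\end{itemize}
\end{lemma}
\begin{proof}
The group $V$ is an inverse limit of smooth affine groups, so it is affine and reduced. Over reduced rings, $\Lb=\Z^r\times\Lb^+$. An affine group has no non-trivial homomorphism to a lattice, so $V\subset W$. A monomorphism of affine group schemes over a field is a closed immersion.

Choose generators of the coordinate ring of $\Tc$ near $x$ that vanish at the identity. Over $L$ they are Laurent polynomials vanishing at $1$. So for large $n$ their values on $(X\otimes\Lb^n)^G(R)$ lie in $\Oc_{x,R}$. This proves (i).

A character of $H$ factors through the image of $H$ in some $X\otimes(\Lb^+/\Lb^n)$. Characters of a closed subgroup of a commutative affine algebraic group extend locally to the whole group. In positive characteristic this is \cite[Proposition 2.3.1]{Ros}. In characteristic zero it follows from the decomposition into a vector group and a group of multiplicative type. Since $\Lb^+$ is a direct factor of $\Lb$, our character extends locally to $X\otimes\Lb$. Restrict it to $\Lb_T$ and apply Corollary \ref{symbol}.
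\end{proof}

\begin{theor}\label{main}
Let $C$ be a geometrically integral projective curve over a field $k$, and let $\Tc$ be a model of an arbitrary torus $T$ over $k(C)$.
\begin{itemize}
\item[(i)] There is a canonical fully faithful homomorphism $\Psi\colon\M'\to\M^\vee$. Its essential image consists of the objects whose underlying extension is admissible.
\item[(ii)] The homomorphism $\Psi$ is an equivalence if ${\rm char}(k)>0$, or if $V$ contains $N(X\otimes\Lb^+)$. It is always an equivalence over finite $k$-algebras.
\item[(iii)] For every $R$, the pull-back of $\Pc$ to $T(\A_R)\times T'(\A_R)$ has a canonical trivialization $e(\alpha,\beta)$ as a biextension. The isomorphism of fibers defined by $f,u,f',u'$ as above is
\begin{equation}\label{action}
e(\alpha,\beta)\longmapsto\langle u,\beta\rangle\,\langle\alpha u,f'\rangle\;e(f\alpha u,f'\beta u').
\end{equation}
\item[(iv)] If $R$ is finite over $k$, then every object of $\M(R)$ and of $\M^\vee(R)$ comes from an idele after a finite faithfully flat extension of $R$.
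\end{itemize}
Thus, over finite $k$-algebras, $\Pc$ is the quotient of the trivial biextension of the idele groups by the action {\rm(\ref{action})}.
\end{theor}
\begin{proof}
Put $\Psi(\Lc,\tau)=(\Ec_\Lc,\sigma_\tau|_V)$. By Proposition \ref{torus}, an isomorphism $\Psi(\Lc_1,\tau_1)\to\Psi(\Lc_2,\tau_2)$ is an isomorphism $\Lc_1\to\Lc_2$ under which $\tau_1$ and $\tau_2$ differ by an element of $V^\perp$. So $\Psi$ descends to a fully faithful homomorphism on $\M'$. By Lemma \ref{shrink}, it does not depend on $U$. By Lemma \ref{level}(ii), any splitting of $\Ec_\Lc$ over $V$ is locally of the form $\sigma_\tau|_V$. This proves (i).

Let $\Ec$ be an extension with a splitting over $V$. By Proposition \ref{torus}(i), to prove (ii) we have to split $N^*\Ec$ locally over $X\otimes\Lb^+$. This is clear if $V\supset N(X\otimes\Lb^+)$. In general, by Lemma \ref{level}(i), it splits over some $X\otimes\Lb^n$. So its restriction to $X\otimes\Lb^+$ comes from an extension of the affine algebraic group $H=X\otimes(\Lb^+/\Lb^n)$. In positive characteristic, the sheaf $\underline{\Ext}^1(H,\Gm)$ vanishes \cite[\S2.2]{Ros}. In characteristic zero, $H$ is a product of copies of $\Gm$ and $\Ga$. The sheaf $\underline{\Ext}^1(\Gm,\Gm)$ vanishes, and $\underline{\Ext}^1(\Ga,\Gm)$ has no non-zero sections over a ring whose reduction is seminormal \cite[Theorem C]{RR}. Finite $k$-algebras are of this kind.

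To prove (iii), shrink $U$ so that all the ideles involved are integral on $U$. Then $\Psi([\beta])$ is the trivial extension $\Gm\times\Jb_T$ with the splitting $u\mapsto(\langle u,\beta\rangle,\iota(u))$. Put $e(\alpha,\beta)=(1,[\alpha])$. This is bimultiplicative. It does not depend on $U$, because for trivial torsors the isomorphism of Lemma \ref{shrink} is the identity.

We compute the action of each of the four elements. The element $u$ acts through the splitting, so it sends $e(\alpha,\beta)$ to $\langle u,\beta\rangle e(\alpha u,\beta)$. The element $f$ contributes no factor, since $\iota(f\alpha)=\iota(\alpha)$ in $\Jb_T$. The element $u'$ contributes no factor, since it changes neither the extension nor its splitting over $V$.

The element $f'$ is an automorphism of the trivial $T'$-torsor that takes the section $\beta$ to $f'\beta$. It acts on the trivial extension by a character $\chi$ of $\Jb_T$, and it takes $\sigma_\beta$ to $\sigma_{f'\beta}$. Hence $\chi\circ\iota=\langle\cdot,f'\rangle$, and $e(\alpha,\beta)$ goes to $\langle\alpha,f'\rangle e(\alpha,f'\beta)$. In particular, $\langle f,f'\rangle=\chi(1)=1$. Composing the four maps gives (\ref{action}).

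Finally, an fppf cover of a finite $k$-algebra can be refined by a finite one. Tori are smooth and have no non-trivial torsors over $K\otimes_k\bar k$. So a torsor under $T$ or $T'$ on $U_R$ becomes trivial after a finite extension of $k$ and a shrinking of $U$. Together with (ii), this gives (iv).
\end{proof}

\begin{rmk}
Let $C$ be smooth and $\Tc=\Gm$. Then $\M=\M'=\Pics_C$, and the fiber of $\Pc$ over $(\Lc,\Oc(D))$ is $\Nm_D(\Lc)$. For $R=k$ and ideles of degree zero, we recover \cite[Theorem 3.1]{Gor1}. The action is written there with the arguments of the symbols in the opposite order, which amounts to inverting one of the two Jacobians.
\end{rmk}

\begin{rmk}
In characteristic zero, $\Psi$ need not be an equivalence over all rings. Let $C$ be a cuspidal cubic and $\Tc=\Gm$. Then $\Pic_C=\Ga\times\Z$, and the induced map $\Lb^+\to\Ga$ has a homomorphic section. Over a reduced ring that is not seminormal, there are extensions of $\Ga$ that do not split locally, as was discovered by Gabber; see \cite[Theorem C]{RR}. They give objects of $\M^\vee$ that are not admissible.
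\end{rmk}

\section{N\'eron models and weak ramification}\label{s4}

From now on $k$ is algebraically closed and $C$ is smooth. Let $\Tc^\circ$ be the connected N\'eron model of $T$. Let $\Tc^b$ be the open subgroup of the N\'eron model whose integral points at each $x$ form the maximal bounded subgroup of $T(K_{x,k})$; see \cite[Chapter 10]{BLR}. Both are models in our sense.

Fix $x\in C$ and a point $y\in\bar Y$ above it, with inertia group $G_y$. Let $\Lb_x^+$ and $\Lb_x^n$ be the factors of $\Lb^+$ and $\Lb^n$ over $x$. Put
$$
W_x=(X\otimes\Lb_x^+)^G,\qquad W_x^n=(X\otimes\Lb_x^n)^G,\qquad V_x^\circ=N(X\otimes\Lb_x^+).
$$
Primes denote the same objects for $T'$. Each closed subgroup of $X\otimes\Lb_x^+$ is a countable inverse limit of algebraic groups with surjective transition maps, so its $k$-points are dense.

\begin{lemma}\label{neron}
\hspace{0cm}
\begin{itemize}
\item[(i)] The groups $V_x^\circ$ and $(W_x)_\red$ are the groups $V_x$ attached to $\Tc^\circ$ and $\Tc^b$, respectively. The quotient $\Phi_x=W_x/V_x^\circ$ is a finite group scheme, and $\Phi_x(k)$ is the torsion subgroup of $X_{G_y}$.
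\item[(ii)] We have $(V_x^\circ)^\perp=W'_x$. The symbol makes $\Phi_x$ and $\Phi'_x$ Cartier dual.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{approx}, $V_x^\circ\supset W_x^n$ for large $n$. So $V_x^\circ$ is the preimage in $W_x$ of the image of $N$ on $X\otimes(\Lb_x^+/\Lb_x^n)$. Hence it is closed, and $\Phi_x$ is of finite type. Being the image of $X\otimes\Lb_x^+$, the group $V_x^\circ$ is reduced and connected. The valuation sequence and the cohomological triviality of $\Lb(k)$ give
$$
\Phi_x(k)=\hat H^0(G,X\otimes\Lb_x^+(k))\cong\hat H^{-1}(G_y,X).
$$
This is the torsion subgroup of $X_{G_y}$, so $\Phi_x$ is finite. The group attached to $\Tc^b$ is a reduced closed subgroup of $W_x$ with the same $k$-points, so it equals $(W_x)_\red$. Passing to neutral components, we get (i).

The equality $(V_x^\circ)^\perp=W_x'$ follows from (b) and the definition of the symbol. By symmetry, we get a pairing $\Phi_x\times\Phi_x'\to\Gm$. By Lemma \ref{level}(ii), a character of $\Phi_x$ is locally given by a loop of $T'$, which must lie in $W'_x$. So $\Phi'_x\to\widehat{\Phi_x}$ is an epimorphism. The same holds with the roles reversed, and a comparison of orders proves (ii).
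\end{proof}

Let $\Tc$ be an open subgroup of $\Tc^b$ with generic fiber $T$. By Lemma \ref{neron} and Theorem \ref{main}, $\M'\cong\M^\vee$ in every characteristic. Put $Z(R)=T(U_R)\cap V(R)$ and $Z'(R)=T'(U_R)\cap V^\perp(R)$. We say that an idele of $T$, respectively $T'$, has \emph{degree zero} if it annihilates the sheaf $Z'$, respectively $Z$. For $\Tc=\Gm$ this is the usual notion.

\begin{corol}\label{weil}
The sheaf of isomorphism classes of $\Tc$-torsors is a group scheme. Its neutral component $J$ is an abelian variety, isogenous to the generalized Prym variety $(X\otimes\Pic^0_{\bar Y})_G$.

Over finite $k$-algebras, $J$ and its dual $J^\vee$ are the sheaves of degree zero idele classes of $T$ and $T'$. The Poincar\'e biextension of $(J,J^\vee)$ is the quotient biextension defined by {\rm(\ref{action})}. For every $m\ge1$, including multiples of ${\rm char}(k)$, the Weil pairing $J[m]\times J^\vee[m]\to\mu_m$ is given by $(*)$.
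\end{corol}
\begin{proof}
The sheaf in question is $P=\Jb_T/\iota(V)$. For $\Tc^\circ$ it equals $(X\otimes\Pic_{\bar Y})_G$ by Proposition \ref{trivial}. This is an extension of a finitely generated group by a quotient of $(X\otimes\Pic^0_{\bar Y})_G$ by a finite group. For $\Tc$ we take a further quotient by a finite group. As $J(k)$ is divisible, $P\cong J\times\pi_0$ with $\pi_0$ finitely generated.

The sheaves $Z$ and $Z'$ are the automorphism sheaves of objects of $\M$ and $\M'$. Since $\M'\cong\M^\vee$, we have $Z'=\widehat P=\widehat{\pi_0}$. By (\ref{action}), the idele $\alpha$ has degree zero exactly when its class lies in $J$. Likewise, $\beta$ has degree zero exactly when $\Psi([\beta])$ is trivial on $Z$, that is, when it comes from an extension of $P$. The sheaf of such classes is $\underline{\Ext}^1(P,\Gm)=\underline{\Ext}^1(J,\Gm)=J^\vee$, by the Barsotti--Weil formula. Under this identification $\Pc$ restricts to the Poincar\'e biextension.

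Suppose that $\alpha^m=fu$ and $\beta^m=f'u'$. The Weil pairing is the ratio of the two natural trivializations of the $m$-th power of the fiber over $([\alpha],[\beta])$. By (\ref{action}), they are $\langle\alpha,f'\rangle e(\alpha,\beta)^m$ and $\langle u,\beta\rangle e(\alpha,\beta)^m$.
\end{proof}

The group $V^\perp$ need not be reduced, so it need not come from a model. We say that models $\Tc$ of $T$ and $\Tc'$ of $T'$ are \emph{dual} if their groups of integral points are orthogonal and the resulting homomorphism
$$
\Bun_{\Tc'}\longrightarrow\M'\stackrel{\Psi}{\longrightarrow}\Bun_\Tc^\vee
$$
is an equivalence. Recall that $L/K$ is \emph{weakly ramified} if the ramification groups $G_{y,2}$, in the lower numbering, are trivial for all $y$.

\begin{theor}\label{dualpairs}
\hspace{0cm}
\begin{itemize}
\item[(i)] Dual pairs of models of $(T,T')$ correspond bijectively to families of \'etale subgroups $H_x\subset\Phi_x$ such that each $\Phi_x/H_x$ is of multiplicative type. The two models are the open subgroups of the N\'eron models with component groups $H_x$ and $H_x^\perp$.
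\item[(ii)] A dual pair exists if and only if $W_x^1$ is reduced for all $x$. In this case $\Tc^b$ has a dual model.
\item[(iii)] Every torus split by $L$ admits a dual pair if and only if $L/K$ is weakly ramified.
\end{itemize}
\end{theor}
\begin{proof}
Let $\Tc$ and $\Tc'$ be dual, with local groups $V_x$ and $V'_x$. Full faithfulness forces $V_x'=V_x^\perp$. By Lemma \ref{level}, a character of $W_x/V_x$, over any $k$-algebra, is locally given by an element of $V_x^\perp=V'_x\subset W_x'$. So it is trivial on $V_x^\circ$. Characters over all $k$-algebras separate the points of a commutative affine algebraic group \cite[Proposition 2.4.3]{Ros}. Hence $V_x\supset V_x^\circ$.

Thus $V_x$ is the preimage of a subgroup $H_x\subset\Phi_x$. By Lemma \ref{neron}, $V_x^\perp$ is the preimage of $H_x^\perp=\widehat{\Phi_x/H_x}$. These preimages are reduced exactly when $H_x$ and $H_x^\perp$ are \'etale, and $H_x^\perp$ is \'etale exactly when $\Phi_x/H_x$ is of multiplicative type. Conversely, such subgroups define open subgroups of the N\'eron models, which are dual by Theorem \ref{main}(ii). A model is determined by its groups of integral points \cite[1.7]{BT}. This proves (i).

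A suitable $H_x$ exists if and only if $H_x=(\Phi_x)_\red$ is suitable, that is, if and only if $W_x/(W_x)_\red$ is of multiplicative type. The decomposition $R[[t]]^*=R^*\times(1+tR[[t]])$ does not depend on the parameter $t$. So $W_x$ is the product of a group of multiplicative type and the pro-unipotent group $W_x^1$. This proves (ii).

In characteristic zero all group schemes are reduced and all extensions are weakly ramified. So in (iii) we assume that ${\rm char}(k)=p>0$. Let $\Oc_x\subset\Oc_y$ be the completed local rings, and let $\m_y$ be the maximal ideal of $\Oc_y$.

Suppose that $L/K$ is weakly ramified. By K\"ock's theorem \cite[Theorem 1.1]{Koc}, $\m_y$ is a free $\Oc_x[G_y]$-module. We argue as Edixhoven \cite{Edi} does in the tame case. Consider the smooth affine group scheme over $\Oc_x$ given by
$$
\mathcal G(B)=\{a\in\m_y\otimes_{\Oc_x}B:\ 1+a\in(\Oc_y\otimes_{\Oc_x}B)^*\},
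$$
with the group law $a+b+ab$. Put $\mathcal W=(X\otimes\mathcal G)^{G_y}$. For an ideal $I\subset B$ of square zero, the kernel of the surjection $X\otimes\mathcal G(B)\to X\otimes\mathcal G(B/I)$ is $X\otimes\m_y\otimes_{\Oc_x}I$. This is an induced $G_y$-module, so its $H^1$ vanishes. Therefore $\mathcal W$ is smooth. Since $W_x^1(R)=\mathcal W(\Oc_{x,R})$, the group $W_x^1$ is reduced.

Conversely, suppose that $G_{y,2}$ contains a subgroup $H$ of order $p$. Let $X$ be the $G$-lattice induced from the augmentation ideal of $\Z[H]$. Then $W_x^1$ has a direct factor
$$
Q=\ker(N_H\colon\Lb^1_y\to\Lb^1_y),
$$
where $\Lb_y^n$ is the factor of $\Lb^n$ at $y$. We show that $Q$ is not reduced.

Let $m\ge2$ be the ramification break of the extension $L_y/L_y^H$. By Hilbert's Theorem 90, an element of $Q(k)$ has the form $h(b)/b$ with $h\in H$ and $b\in L_y^*$. So it lies in $\Lb_y^m(k)$, and therefore $Q_\red\subset\Lb_y^m$.

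By Artin--Schreier theory, $p\nmid m$ and $L_y=L_y^H(z)$, where $z^p-z\in L_y^H$ and $\ord_y(z)=-m$. Let $t$ be a uniformizer of $L_y^H$. Put $i=\lfloor p/m\rfloor$ and $a=tz^i$. Since $m\ge2$ and $m\ne p$, we have $0\le i\le p-2$ and
$$
0<\ord_y(a)=p-im<m.
$$
The trace of $a$ is $t\sum_{j\in\mathbb F_p}(z+j)^i=0$. Thus $1+\varepsilon a$ is a point of $Q$ over $k[\varepsilon]/(\varepsilon^2)$ that does not lie in $\Lb_y^m$. So $Q$ is not reduced, and by (ii) this torus has no dual pair.
\end{proof}

\begin{rmk}
If $L/K$ is tame, then $\Phi_x$ is killed by an integer prime to the characteristic. Every open subgroup of $\Tc^b$ with generic fiber $T$ then has a dual model. For instance, $\Tc^\circ$ is dual to $\Tc'^{\,b}$. If $L/K$ is only weakly ramified, then $\Tc^b$ is dual to the open subgroup of $\Tc'^{\,b}$ whose component groups are the $p$-primary torsion subgroups of the $X'_{G_y}$.
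\end{rmk}

\begin{rmk}
For arbitrary ramification, $(V_x^\circ)^\perp(k)$ is the maximal bounded subgroup of $T'(K_{x,k})$. So on $k$-points Corollary \ref{weil} for $\Tc^\circ$ involves only N\'eron models and tame symbols. The failure of duality between $\Tc^\circ$ and $\Tc'^{\,b}$ is measured by the infinitesimal group scheme $\prod_x\Phi'_x/(\Phi'_x)_\red$.
\end{rmk}

\end{document}
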